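# Prescribing the singular spectrum of the Dirichlet Laplacian on quasi-conical domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all possible point spectra, with multiplicities, of Dirichlet Laplacians on quasi-conical domains in $\mathbb R^d$, $d\ge2$. When the absolutely continuous spectrum is empty, we determine all possible pairs of point spectrum and singular continuous spectrum. Each pair is realised by the complement of a locally finite family of small disjoint balls. We also answer a question of Krejčiřík and Lotoreichik: every tower of growing cubes has pure point spectrum for suitable small windows.

## 1. Introduction

Let $H_\Omega$ be the Dirichlet Laplacian on an open set $\Omega\subset\mathbb R^d$, $d\ge2$. A *domain* is a connected open set. The set $\Omega$ is *quasi-conical* if it contains arbitrarily large balls; then $\sigma(H_\Omega)=[0,\infty)$. It is *quasi-bounded* if it does not contain infinitely many disjoint congruent balls.

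### Previous results

Rellich [R] proved that exterior domains have no positive eigenvalues. Krejčiřík and Lotoreichik [KL] constructed a quasi-conical domain with one prescribed eigenvalue and no absolutely continuous spectrum. It is a tower of cubes joined by small windows. They noted that any finite number of eigenvalues can be produced, and asked whether the windows can be chosen so that the singular continuous spectrum is empty. This is the best result on the problem known to us, and the question is still listed as open in the September 2026 survey [K, Open Problem 1].

There are related results in other settings:

- Colin de Verdière [C1] prescribed finite parts of discrete spectra.
- Hempel, Seco and Simon [HSS] prescribed the essential spectrum of a Neumann Laplacian.
- Chen, Long and Zhang [CLZ] obtained arbitrary finite Dirichlet multiplicities on smooth star-shaped domains.
- Naboko [N] and Simon [S] prescribed dense sets of embedded eigenvalues for one-dimensional Schrödinger operators.
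- Becker and Yang [BY] constructed small multidimensional potentials with pure point spectrum $[0,\infty)$.

### New results

Below, "countable" includes finite and empty.

**Theorem A.** *Let $d\ge2$, let $m:[0,\infty)\to\{0,1,2,\dots,\infty\}$, put $S=\{m>0\}$, and let $F\subset[0,\infty)$. The following are equivalent.*

*(a) There is a quasi-conical open set $\Omega\subset\mathbb R^d$ with*
$$\dim\ker(H_\Omega-\lambda)=m(\lambda)\ \text{ for all }\lambda\ge0,\qquad \sigma_{\rm sc}(H_\Omega)=F,\qquad \sigma_{\rm ac}(H_\Omega)=\emptyset. \tag{1}$$

*(b) $S$ is countable, $0\notin S$, $F$ is closed without isolated points, and $\overline S\cup F=[0,\infty)$.*

*If (b) holds and $\varepsilon>0$, then $\Omega$ can be taken to be the complement of a locally finite family of disjoint closed balls whose radii satisfy*
$$\sum_j r_j^{d-1}<\varepsilon,\qquad \sum_j r_j^\alpha<\infty\quad\text{for every }\alpha>d-2. \tag{2}$$
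*In particular, $\Omega$ is connected and has real-analytic boundary. There is also a quasi-bounded domain of this form satisfying (1) and (2).*

Taking $F=[0,\infty)$ or $F=\emptyset$ gives the following.

**Corollary.** *In every dimension $d\ge2$:*

1. *The point spectra of quasi-conical domains are exactly the countable subsets of $(0,\infty)$. The multiplicities, finite or infinite, are arbitrary.*
2. *A self-adjoint operator with a countable orthonormal eigenbasis is unitarily equivalent to $H_\Omega$ for some quasi-conical domain if and only if its spectrum is $[0,\infty)$ and its kernel is trivial.*
3. *Some smooth quasi-conical domain has purely singular continuous spectrum.*

For example, some smooth planar domain has a complete system of eigenfunctions whose eigenvalues are exactly the positive rationals, each of infinite multiplicity. For $d\ge3$ the exponent $d-2$ in (2) is sharp (Section 8).

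The second theorem concerns the geometry of [KL]. Given $a_n>0$, put $b_0=0$, $b_n=b_{n-1}+2a_n$ and $\omega_n=(b_{n-1},b_n)\times(-a_n,a_n)^{d-1}$. The *tower* is the union of the cubes $\omega_n$ and the windows $\{b_n\}\times(-\delta_n,\delta_n)^{d-1}$, $n\ge1$, where $0<\delta_n<\min(a_n,a_{n+1})$.

**Theorem B.** *Let $a_n\to\infty$ be arbitrary. There are numbers $\delta_n^*>0$ and countable sets $N_n$, depending on the cubes and on $\delta_1,\dots,\delta_{n-1}$, with the following property. If $\delta_n\in(0,\delta_n^*)\setminus N_n$ for all $n$, then the Dirichlet Laplacian of the tower has an orthonormal basis of eigenfunctions. Its eigenvalues are dense in $[0,\infty)$.*

As in [KL], the constructions are inductive and give no explicit values for the parameters.

### Method and credits

Following eigenfunctions through infinitely many small perturbations is the idea of [KL]. For Theorem A we use two further classical ideas. One is the strong Arnold hypothesis of Colin de Verdière [C2], which makes multiple eigenvalues stable. The other is the replacement of a positive potential by many small balls [RT, CM].

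The main new steps are Lemma 6, which lets us move additional eigenvalues while keeping earlier ones fixed, and Section 6, which raises a multiplicity while hardly moving the existing eigenfunctions.

## 2. Conventions

An *operator* means $H=H_\Omega+V$ with $V$ bounded and real. Functions on $\Omega$ are extended by zero, and $g(H)$ is extended by zero to $L^2(\mathbb R^d)$. Eigenfunctions are taken real. We write $B_\rho=\{|x|<\rho\}$.

For $V\ge0$ put $\mathcal R(H)=(H+1)^{-1}$. Norm or strong convergence of $\mathcal R(H_k)$ implies the same convergence of $g(H_k)$ for $g\in C_c(\mathbb R)$. For an open set $J\subset\mathbb R$, we write *$H_k\to H$ in $J$* if $\|g(H_k)-g(H)\|\to0$ for all $g\in C_c(J)$.

We use two standard facts about a solution of $\Delta u=qu$ on a domain. If $q$ is bounded and $u$ vanishes on a nonempty open subset, then $u=0$. If $q$ is real-analytic, then so is $u$.

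**Lemma 1.** *Let $H_n=H_{\Omega_n}+V_n$ with $V_n\ge0$. Suppose that for every ball $B$ and all large $n$ we have $\Omega_n\cap B=\Omega\cap B$ and $V_n=0$ on $B$. Then $\mathcal R(H_n)\to\mathcal R(H_\Omega)$ strongly.*

*Proof.* The functions $u_n=\mathcal R(H_n)f$ satisfy $\|u_n\|_{H^1}^2\le\langle f,u_n\rangle$. A weak $H^1$ limit point $u$ has $\chi u\in H_0^1(\Omega)$ for all $\chi\in C_c^\infty(\mathbb R^d)$, so $u\in H^1_0(\Omega)$. It solves $(1-\Delta)u=f$ in $\Omega$, so $u=\mathcal R(H_\Omega)f$. Finally, $\limsup\|u_n\|^2_{H^1}\le\langle f,u\rangle=\|u\|^2_{H^1}$. ∎

## 3. Proof of Theorem B

Let $\Omega$ be the tower. Let $\Omega_n$ consist of the first $n$ cubes and $n-1$ windows, and put $H_n=H_{\Omega_n}$. The set $\sigma_1=\sigma(H_{\omega_1})$ is discrete, and $\sigma_*=\bigcup_j\sigma(H_{\omega_j})$ is countable. Let $\mathcal T_\lambda$ be the finite-dimensional space $\ker(H_{\omega_1}-\lambda)$, with its elements continued to $\mathbb R^d$ as trigonometric polynomials.

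**Step 1.** *Fix $\delta_1,\dots,\delta_{n-2}$. For $\delta=\delta_{n-1}$ outside a countable set $N_{n-1}$, every eigenfunction of $H_n$ with eigenvalue $\lambda\in\sigma_*$ is the restriction of an element of $\mathcal T_\lambda$. In particular, $\sigma(H_n)\cap\sigma_*\subset\sigma_1$.*

Fix $\lambda\in\sigma_*$. Let $p(\delta)$ and $q(\delta)$ count the eigenvalues $<\lambda$ and $\le\lambda$, respectively. Both functions are monotone and integer-valued, hence locally constant outside a countable set. Take $\delta$ outside this set, and $\delta'<\delta$ with the same values $p,q$.

In the span of the first $q$ eigenfunctions for $\delta'$, consider the vectors orthogonal to the first $p$ eigenfunctions for $\delta$. They form a space of dimension at least $q-p$, and have Rayleigh quotient at most $\lambda$. Hence they are $\lambda$-eigenfunctions for $\delta$, and they fill that eigenspace.

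Thus every such eigenfunction $u$ vanishes on an open part of the last window. By analyticity it vanishes on the whole window. So $u|_{\omega_n}$ lies in $\ker(H_{\omega_n}-\lambda)$ and is a trigonometric polynomial. By analyticity, $u$ equals this polynomial throughout $\Omega_n$. The polynomial vanishes on an open part of each face of $\omega_1$, hence on $\partial\omega_1$. It therefore belongs to $\mathcal T_\lambda$. Taking the union of the exceptional sets over $\lambda\in\sigma_*$ proves Step 1.

**Step 2.** Put $P_{n,n}=1_{[0,n]\setminus\sigma_1}(H_n)$. Suppose that for each $j\le n$ we have a spectral projection $P_{j,n}$ of $H_n$ belonging to finitely many eigenvalues outside $\sigma_1$. By Step 1 these eigenvalues avoid $\sigma_*$. So $P_{j,n}$ is also a spectral projection of $H_n\oplus H_{\omega_{n+1}}$.

As $\delta_n\to0$, the operator $H_{n+1}$ converges to this direct sum in the norm-resolvent sense [KL, Sections 2.2 and 3]. Choose $\delta_n^*$ so that, for $\delta_n<\delta_n^*$, the perturbed spectral projections $P_{j,n+1}$, $j\le n$, belong to eigenvalues outside $\sigma_1$ and satisfy
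$$\|P_{j,n+1}-P_{j,n}\|\le2^{-n}.$$

The limit $P_j=\lim_nP_{j,n}$ is a finite-rank projection. By Lemma 1 it commutes with $\mathcal R(H_\Omega)$, so its range is spanned by eigenfunctions of $H_\Omega$. Also $\|P_j-P_{j,j}\|\le2^{1-j}$.

**Step 3.** Let $f\in C_c^\infty(\Omega)$. For large $n$ and every $E>0$,
$$\|1_{(E,\infty)}(H_n)f\|^2\le\|\nabla f\|^2/E.$$
Elements $u\in\mathcal T_\lambda$ are $4a_1$-periodic in each variable, so $\|u\|_\infty\le C_\lambda a_n^{-d/2}\|u\|_{L^2(\omega_n)}$ for large $n$. By Step 1, for each $\lambda\in\sigma_1$,
$$\|1_{\{\lambda\}}(H_n)f\|\le C_\lambda a_n^{-d/2}\|f\|_{L^1}\to0.$$
Since $\sigma_1\cap[0,E]$ is finite, $P_{n,n}f\to f$. Hence $P_nf\to f$, and the eigenfunctions of $H_\Omega$ are complete. The eigenvalues are dense because $\sigma(H_\Omega)=[0,\infty)$. ∎

## 4. Frames and states

A *frame of $H$ on an open set $U$* is a finite, possibly empty, orthonormal family $(\psi_a)$ with $H\psi_a=\lambda_a\psi_a$ such that:

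- each $\lambda_a$ is isolated in $\sigma(H)$, and the family contains a basis of its eigenspace;
- the products $\psi_a\psi_b$, indexed by $\mathcal P=\{(a,b):a\le b,\ \lambda_a=\lambda_b\}$, are linearly independent on $U$.

The elements of $\Lambda=\{\lambda_a\}$ are the *marked* eigenvalues. The second condition does not depend on the bases chosen in the eigenspaces.

A *control* is a bounded real function with compact support that vanishes outside $U$. The second condition says that the map
$$TW=\Big(\int W\psi_a\psi_b\Big)_{(a,b)\in\mathcal P}$$
sends the controls onto $\mathbb R^{\mathcal P}$. A *control space* is a space $\mathcal W$ of controls that $T$ maps bijectively onto $\mathbb R^{\mathcal P}$.

A *state* $X$ consists of:

- a finite union $\Theta$ of disjoint closed axis-parallel cubes;
- a finite union $K\subset\operatorname{int}\Theta$ of disjoint closed balls;
- a number $M>0$ and a bounded potential $V$ with $V=0$ on $\Theta$, $\inf_{\Theta^c}V>0$, and $V=M$ outside a compact set;
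- a frame of $H=H_{\mathbb R^d\setminus K}+V$ on $\Theta^c$, with $\Lambda\subset(0,M)$.

The set $\Theta$ is the region where the domain has its final form. We write $A=-\Delta+M$ on $\mathbb R^d$.

**Lemma 2.** *If $z_k\rightharpoonup0$ in $H^1(\mathbb R^d)$ and $(-\Delta+M+1)z_k=0$ outside a fixed ball, then $z_k\to0$ in $L^2$.*

*Proof.* Rellich's compactness theorem gives local convergence. Let $\eta$ be a smooth cutoff that vanishes near the ball and equals $1$ near infinity. Testing with $\eta^2z_k$ gives $\|\eta z_k\|\le\|z_k\nabla\eta\|\to0$. ∎

Applying this to $z_k=(\mathcal R(H)-\mathcal R(A))f_k$ with $f_k\rightharpoonup0$ shows that $\mathcal R(H)-\mathcal R(A)$ is compact for every state. So the spectrum of $H$ below $M$ is discrete. It is also positive, since $H\ge0$ has trivial kernel.

**Lemma 3 (distant perturbations).** *Let $H$ come from a state. Let $Z_k\ge-M$ be uniformly bounded and vanish on $B_{\rho_k}$, where $\rho_k\to\infty$. Then for $g\in C_c((-\infty,M))$,*
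$$\|g(H+Z_k)-g(H)-g(A+Z_k)\|\to0.$$

*Proof.* Let $r,r_k,a,a_k$ be the resolvents $\mathcal R$ of $H$, $H+Z_k$, $A$, $A+Z_k$. The operator $C=r-a$ is compact and $Z_k\to0$ strongly. Hence $Z_kC$ and $CZ_k$ tend to $0$ in norm, and $a_k\to a$ strongly.

The identity $r_k(1+Z_kr)=r$ gives $r_k(1+Z_ka)=a+C+o(1)$. Multiplying on the right by $(1+Z_ka)^{-1}=1-Z_ka_k$ yields $r_k=a_k+C+o(1)$ in norm.

For a polynomial $P$, every term of $P(a_k+C)-P(a_k)$ contains the compact factor $C$. So $P(r_k)-P(a_k)\to P(r)-P(a)$ in norm. The lemma follows from the Weierstrass theorem and $g(A)=0$. ∎

**Lemma 4 (effective matrix).** *Let $H$ be an operator, $I=[\lambda-\delta,\lambda+\delta]$, and let $\psi_1,\dots,\psi_N\in L^2(\mathbb R^d)$ be real. Suppose that*
$$\sigma(H)\cap[\lambda-2\delta,\lambda+2\delta]\subset[\lambda-\epsilon,\lambda+\epsilon],$$
$$|\langle\psi_a,\psi_b\rangle-\delta_{ab}|\le\epsilon,\qquad \Big\|1_I(H)-\sum_a\psi_a\otimes\psi_a\Big\|\le\epsilon.$$
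*Let $W$ be a real potential. If $\epsilon$ and $\|W\|_\infty$ are small, Gram–Schmidt applied to $1_I(H+W)\psi_a$ gives an orthonormal basis $\tilde\psi_a=\psi_a+O(\epsilon+\|W\|_\infty)$ of the range of $1_I(H+W)$. Moreover,*
$$\mathsf M_{ab}(W):=\langle(H+W-\lambda)\tilde\psi_a,\tilde\psi_b\rangle=\int W\psi_a\psi_b+O(\epsilon+\|W\|_\infty^2). \tag{3}$$
*The smallness threshold and the constants depend only on $\delta$ and $N$. The matrix $\mathsf M$ depends continuously on the total potential in $L^\infty$ and on the vectors $\psi_a$.*

*Proof.* Put $P_W=1_I(H+W)$. The Riesz integral over $|z-\lambda|=\delta$ gives continuity and $\|P_W-P_0\|\le C\|W\|_\infty$. This proves everything except (3).

Both $\|(H+W-\lambda)P_W\|$ and $\|\tilde\psi_b-P_0\psi_b\|$ are $O(\epsilon+\|W\|_\infty)$. Hence
$$\mathsf M_{ab}=\langle\tilde\psi_a,(H-\lambda+W)P_0\psi_b\rangle+O\big((\epsilon+\|W\|_\infty)^2\big).$$
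Since $\|(H-\lambda)P_0\|\le\epsilon$, formula (3) follows. ∎

**Lemma 5 (correction).** *Let $(\psi_a)$ be a frame of an operator $H$, with control space $\mathcal W$. Suppose that $H_k\to H$ in a neighbourhood of $\Lambda$, and let $\lambda_a^k\to\lambda_a$ be real numbers. Then for large $k$ there are $W_k\in\mathcal W$ and orthonormal $\psi_a^k$ with*
$$W_k\to0,\qquad \psi_a^k\to\psi_a,\qquad (H_k+W_k)\psi_a^k=\lambda_a^k\psi_a^k.$$
*The $\psi_a^k$ form a frame of $H_k+W_k$ on any open set outside which all elements of $\mathcal W$ vanish.*

*Proof.* Lemma 4 applies to $H_k$ at each $\lambda\in\Lambda$, with a fixed $\delta$ and with $\epsilon_k\to0$. We may assume $\epsilon_k>0$ and $\epsilon_k\ge|\lambda_a^k-\lambda_a|$. The continuous map
$$y\mapsto\big(\mathsf M_{ab}(T^{-1}y)-(\lambda_a^k-\lambda_a)\delta_{ab}\big)_{(a,b)\in\mathcal P}$$
differs from $y$ by at most $C(\epsilon_k+|y|^2)$. By Brouwer's theorem it has a zero $y_k$ with $|y_k|\le2C\epsilon_k$.

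Take $W_k=T^{-1}y_k$ and $\psi_a^k=\tilde\psi_a$. These vectors span the spectral subspace of $H_k+W_k$ for a fixed neighbourhood of $\Lambda$. The maps $W\mapsto(\int W\psi_a^k\psi_b^k)_{\mathcal P}$ on $\mathcal W$ converge to $T$, so they are eventually bijective. This gives the independence of the products. ∎

Unless stated otherwise, we use Lemma 5 with $\lambda_a^k=\lambda_a$.

### Far fields

For $\kappa>0$, the fundamental solution of $-\Delta+\kappa^2$ is $G_\kappa(x)=\gamma_\kappa(|x|)$, where
$$\gamma_\kappa(r)=(2\pi)^{-d/2}(\kappa/r)^{d/2-1}\mathrm K_{d/2-1}(\kappa r).$$
This function is holomorphic off $(-\infty,0]$. The standard asymptotics of the modified Bessel function $\mathrm K_\nu$ give, with $c_\kappa>0$,
$$\gamma_\kappa(r)=c_\kappa r^{-(d-1)/2}e^{-\kappa r}\big(1+O(1/|r|)\big),\qquad |r|\to\infty,\quad |\arg r|\le3\pi/4.$$

Let $f\in L^2$ be supported in a fixed ball, and let $|\omega|=1$. For $y$ in that ball, $|r\omega-y|$ continues holomorphically to large complex $r$ as
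$$r\sqrt{1-2\omega\cdot y/r+|y|^2/r^2}=r-\omega\cdot y+O(1/|r|).$$
So $r\mapsto(G_\kappa*f)(r\omega)$ extends holomorphically to $\{|r|>r_0,\ |\arg r|<2\pi/3\}$, and there
$$(G_\kappa*f)(r\omega)=c_\kappa r^{-(d-1)/2}e^{-\kappa r}\Big(\int e^{\kappa\omega\cdot y}f(y)\,dy+O(\|f\|/|r|)\Big). \tag{4}$$

Now let $H$ come from a state, let $H\psi=\mu\psi$ with $\mu<M$, and put $\kappa=\kappa_\mu=\sqrt{M-\mu}$. Take $\rho$ with $\operatorname{supp}(V-M)\subset B_\rho$. Let $\eta$ be smooth, equal to $0$ on $B_\rho$ and to $1$ outside $B_{\rho+1}$. Then $\eta\psi=G_\kappa*f$ with $f=-[\Delta,\eta]\psi$. Define the *far field*
$$\psi^\infty(\omega)=\int e^{\kappa\omega\cdot y}f(y)\,dy.$$

Near infinity, each spherical harmonic component of $\psi$ of degree $l$ is a multiple of $r^{1-d/2}\mathrm K_{l+d/2-1}(\kappa r)$. If $\psi^\infty\equiv0$, then (4) forces all these multiples to vanish, and $\psi=0$ by unique continuation. Since $\psi^\infty$ is analytic on the connected sphere,
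$$\psi\neq0\quad\Longrightarrow\quad\psi^\infty\ne0\text{ on a dense open subset of the sphere.} \tag{5}$$

**Lemma 6 (separation).** *In a state, let $\phi_1,\phi_2$ be nonzero eigenfunctions, possibly equal, for an unmarked eigenvalue $\mu_0<M$. Then on $\Theta^c$ the function $\phi_1\phi_2$ is not a linear combination of the products $\psi_a\psi_b$, $(a,b)\in\mathcal P$.*

*Proof.* Suppose it is. Restrict the relation to a ray $r\omega$ with $r$ large, multiply by $r^{d-1}$, and continue analytically to $r=it$. By (4), as $t\to\infty$,
$$c_{\kappa_{\mu_0}}^2\phi_1^\infty(\omega)\phi_2^\infty(\omega)e^{-2i\kappa_{\mu_0}t}+\sum_{\mu\in\Lambda}q_\mu(\omega)e^{-2i\kappa_\mu t}\to0$$
for certain coefficients $q_\mu(\omega)$. The frequencies are distinct, so averaging in $t$ shows that every coefficient vanishes. Thus $\phi_1^\infty\phi_2^\infty\equiv0$, contradicting (5). ∎

## 5. Five ways to modify a state

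We say that states $X_k$ *approximate* $X$ if:

- $\Theta_k\supset\Theta$ and $K_k\cap\Theta=K$;
- $\mathcal R(H_k)\to\mathcal R(H)$ strongly;
- each frame vector $\psi_a$ of $X$ has a successor $\psi_a^k$ in the frame of $X_k$, with $\psi_a^k\to\psi_a$ and $\lambda_a^k=\lambda_a$.

In (M5) alone we allow $\lambda_a^k\to\lambda_a$ in place of equality. Approximations can be composed by a diagonal argument.

Each *move* below asserts that $X$ can be approximated by states with the stated property. Only (M1) changes $M$, only (M2) and (M3) change $\Theta$, and only (M3) changes $K$. We use throughout that small controls preserve $\inf_{\Theta^c}V>0$, and that bounded pointwise convergence of potentials implies strong resolvent convergence. Fix a unit vector $\mathbf e$.

**(M1) Changing the level.** *$M$ is replaced by any given $M'>0$ that exceeds all marked eigenvalues.*

*Proof.* Take $Z_k=(M'-M)1_{\{|x|>k\}}$. Then $A+Z_k\ge\min(M,M')$. By Lemma 3, $H+Z_k\to H$ in $(-\infty,\min(M,M'))$. Apply Lemma 5. ∎

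**(M2) Reserving a void.** *A cube of side greater than a given number, containing no ball, is added to $\Theta$.*

*Proof.* Let $Q$ be a closed cube. Dilating trial functions shows that each min–max eigenvalue of $A-M1_Q$ below $M$ strictly decreases with the side of $Q$. So, apart from countably many side lengths, $\sigma(A-M1_Q)\cap\Lambda=\emptyset$.

Fix such a cube of the required size. By Lemma 3, $H-M1_{Q+k\mathbf e}\to H$ in a neighbourhood of $\Lambda$. Put $\Theta_k=\Theta\cup(Q+k\mathbf e)$ and apply Lemma 5. A fixed control space vanishes on $\Theta_k$ for large $k$. ∎

**(M3) Replacing the potential by balls.** *For any sufficiently large $R$, the set $\Theta$ is replaced by $[-R,R]^d$. For given $\alpha>d-2$, the sum of the $\alpha$-th powers of the new radii is as small as we wish.*

*Proof.* Take $R$ so large that $\Theta\subset(-R,R)^d$ and the frame products are independent on $\Sigma=(-R,R)^d\setminus\Theta$. The set $\Sigma^+=(-R-1,R+1)^d\setminus\Theta$ is connected.

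*Moving the controls outward.* An integrable function on $\Sigma^+$ that is orthogonal to all polynomials is zero. So there is a control space consisting of polynomials multiplied by $1_{\Sigma^+}$.

On $\Sigma^+$, replace $V$ by polynomials that converge to it almost everywhere and stay between two fixed positive constants. Since $1_{\Sigma^+}\mathcal R(H)$ is compact, the resolvents converge in norm. By Lemma 5 we may therefore assume that $V$ is a polynomial on $\Sigma^+$ and that the products are independent there.

The products are now analytic on $\Sigma^+$, so they are independent on $\Sigma^+\setminus[-R,R]^d$. Fix a control space on this outer shell.

*Homogenisation.* We follow [CM]. Consider the cells $Q_j$ of the grid of mesh $h$ whose closures lie in $\Sigma$, and let $x_j$ be their centres. Define $w_h$ to be $0$ on $B(x_j,r_j)$, to be $1$ outside the balls $B(x_j,h/2)$, and to be continuous, radial and harmonic in each annulus between them. Choose $r_j\in(0,h/2)$ so that
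$$\int_{Q_j}|\nabla w_h|^2=V(x_j)h^d.$$
The formula for the capacity of an annulus gives $r_j^{d-2}\le Ch^d$ if $d\ge3$, and $r_j\le e^{-c/h^2}$ if $d=2$. There are $O(h^{-d})$ cells, so $\sum r_j^\alpha\to0$. Also $\nabla w_h$ is bounded in $L^2$, and $\|1-w_h\|=O(h)$ by the Poincaré inequality. Hence $\nabla w_h\rightharpoonup0$.

Let $H_h$ be obtained from $H$ by adding the closed balls $\overline{B(x_j,r_j)}$ to $K$ and setting the potential to $0$ on $[-R,R]^d$. We claim that $\mathcal R(H_h)\to\mathcal R(H)$ in norm.

Let $f_h\rightharpoonup f$ in $L^2$, and let $u$ be a weak $H^1$ limit of $u_h=\mathcal R(H_h)f_h$ along a subsequence. Then $u\in H^1_0(\mathbb R^d\setminus K)$. For $\varphi\in C_c^\infty(\mathbb R^d\setminus K)$,
$$\int\nabla u_h\cdot\nabla(w_h\varphi)=\int w_h\nabla u_h\cdot\nabla\varphi-\int u_h\nabla w_h\cdot\nabla\varphi+\int\nabla w_h\cdot\nabla(\varphi u_h).$$
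The first term tends to $\int\nabla u\cdot\nabla\varphi$, and the second tends to $0$. By Green's formula the third equals
$$\sum_jV(x_j)h^d\operatorname*{avg}_{\partial B(x_j,h/2)}(\varphi u_h).$$
By the trace and Poincaré inequalities, each spherical average differs from the average over $Q_j$ by at most $Ch^{1-d}\int_{Q_j}|\nabla(\varphi u_h)|$. So the third term tends to $\int_\Sigma Vu\varphi$.

Testing the equation for $u_h$ with $w_h\varphi$ now gives $u=\mathcal R(H)f$. By Lemma 2, $(\mathcal R(H_h)-\mathcal R(H))f_h\to0$ in $L^2$. This proves the claim. Lemma 5, with the controls on the outer shell, finishes the proof. ∎

**(M4) Marking.** *Let $E<M$ and let $D$ be a dense subset of $(0,\infty)$. All eigenvalues in $[0,E]$ become marked. The newly marked eigenvalues are simple and belong to $D$.*

*Proof.* Increase $E$ slightly so that $E\notin\sigma(H)$. Small controls then preserve the number of eigenvalues in $[0,E]$, counted with multiplicity.

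Suppose an unmarked eigenvalue $\mu\le E$ is multiple, with orthonormal eigenbasis $\phi_1,\phi_2,\dots$. By Lemma 6 there is a control $W_0$ with $TW_0=0$ and $\int W_0\phi_1\phi_2=1$. Fix a control space. By (3) with $\epsilon=0$, the marked effective matrices for $sW_0+T^{-1}y$ have entries $y+O(s^2+|y|^2)$. By Brouwer's theorem they vanish for some $y=O(s^2)$. As in Lemma 5, the frame persists with the same eigenvalues.

The effective matrix at $\mu$ has the off-diagonal entry $s+O(s^2)$, so $\mu$ splits for small $s\ne0$. The number of distinct eigenvalues in $[0,E]$ has increased. After finitely many such steps, each arbitrarily small, all unmarked eigenvalues in $[0,E]$ are simple.

By Lemma 6 their normalised eigenfunctions can be added to the frame one at a time. Lemma 5 with $H_k=H$ then moves the newly marked eigenvalues into $D$ and keeps the old ones fixed. ∎

**(M5) Splitting.** *After any change of orthonormal basis in the marked eigenspaces, the frame vectors receive any prescribed eigenvalues $\lambda_a^k\to\lambda_a$.*

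This is Lemma 5 with $H_k=H$.

## 6. Raising a multiplicity

**(M6) Raising.** *Let $\lambda\in(0,M)$ be either marked or outside $\sigma(H)$. The frame gains exactly one vector, and this vector has eigenvalue $\lambda$.*

*Proof.* Put $\mathcal E=\ker(H-\lambda)$, $p=\dim\mathcal E\ge0$ and $\Lambda'=\Lambda\setminus\{\lambda\}$. We add a distant potential well with eigenvalue $\lambda$. A Borsuk–Ulam argument selects a well for which all $p$ tunnelling coefficients vanish. We then verify the frame condition.

### Step 1. A sphere of wells

We construct potentials $Z_v$, $v\in\mathbb S^p$, with the following properties:

- they are supported in a fixed ball, depend continuously on $v$ in $L^\infty$, and satisfy $Z_{-v}=Z_v$ and $\inf(M+Z_v)>0$;
- $\sigma(A+Z_v)\cap\Lambda'=\emptyset$;
- $\lambda$ is a simple eigenvalue of $A+Z_v$, with a normalised eigenfunction $\phi_v$ that is continuous and odd in $v$.

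By Jacobi's two-square theorem, $\xi_1^2+\xi_2^2=5^{2p+1}$ has $2p+2$ solutions in positive integers. Let $\mathcal B=(0,\pi)^2\times(0,b)^{d-2}$, and let $\chi$ be the ground state of $(0,b)^{d-2}$ (with $\chi=1$ if $d=2$). For small $b$, the functions
$$s_\xi=\sin(\xi_1x_1)\sin(\xi_2x_2)\chi$$
span a full eigenspace of $H_{\mathcal B}$, with eigenvalue $\beta$, say.

A nonzero planar vector is the sum of at most one unordered pair of points on a given circle centred at $0$. Hence the Fourier frequency $\xi+\xi'$ occurs in $s_\xi s_{\xi'}$ and in no other such product. The products are therefore linearly independent.

For large $\theta$ the constant $v_0=\lambda-\beta/\theta^2$ is positive. The eigenvalues of $H_{\theta\mathcal B}+v_0$ are $\lambda+(\beta'-\beta)/\theta^2$ with $\beta'\in\sigma(H_{\mathcal B})$. Choose $\theta$ so that they avoid $\Lambda'$. This operator has a frame of $2p+2$ vectors at $\lambda$.

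As $j\to\infty$, the operators $-\Delta+v_01_{\theta\mathcal B}+j1_{(\theta\mathcal B)^c}$ converge to it in the norm-resolvent sense. Indeed, their resolvents map a weakly convergent sequence to a sequence that is bounded in $H^1$ and tends to $0$ in $L^2$ outside the box. By compactness, that sequence converges in $L^2$ to the solution of the Dirichlet problem in the box.

Apply Lemma 5 with a large $j>M$, and then apply (M1) to lower the level from $j$ to $M$. Both limits hold in $(-\infty,M)$, so $\Lambda'$ stays outside the spectrum. We obtain a compactly supported $Z$ with $\inf(M+Z)>0$ such that $A+Z$ has no spectrum in $\Lambda'$ and has a frame spanning $\mathcal F=\ker(A+Z-\lambda)$, where $\dim\mathcal F=2p+2$.

Every symmetric operator $Y$ on $\mathcal F$ is the compression of a control $W[Y]$, which we choose linear in $Y$. Let $\mathbb S^p$ be the unit sphere of a $(p+1)$-dimensional subspace of $\mathcal F$. Consider
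$$A+Z+W[s(1-v\otimes v)+t],\qquad v\in\mathbb S^p,\quad |t|\le s^{3/2}.$$
By (3), its effective matrix is $s(1-v\otimes v)+t+O(s^2)$.

Fix a small $s>0$. The lowest eigenvalue of the cluster near $\lambda$ is simple and equals $\lambda+t+O(s^2)$. Its normalised eigenfunction is $v+O(s)$, so the $t$-derivative of the eigenvalue is $1+O(s)$. The eigenvalue therefore equals $\lambda$ for a unique $t=t(v)$, which is continuous and even in $v$. This defines $Z_v$. Fix the sign of $\phi_v$ by $\langle\phi_v,v\rangle>0$.

### Step 2. Cancelling the tunnelling

Fix a control space $\mathcal W$ for $X$. Choose $\rho$ so that $B_\rho$ contains the supports of $V-M$, of all elements of $\mathcal W$, and of all $Z_v$. Let $\tau_L$ be translation by $L\mathbf e$, and put $H_{L,v}=H+\tau_LZ_v$.

Lemma 3 holds along any sequence $(L_k,v_k)$ with $L_k\to\infty$. So Lemma 4 applies to $H_{L,v}$ at each point of $\Lambda\cup\{\lambda\}$, with fixed $\delta$ and with $\epsilon\to0$ uniformly in $v$. We use the old frame vectors and, at $\lambda$, the additional vector $\psi_*=\tau_L\phi_v$, listed last.

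For $y=(y',t)\in\mathbb R^{\mathcal P}\times\mathbb R$, perturb $H_{L,v}$ by
$$W=T^{-1}y'+t\,\tau_L1_{B_\rho}\big/\|\phi_v\|^2_{L^2(B_\rho)}.$$
Let $\Phi(v,y)$ collect the entries $\mathsf M_{ab}$, $(a,b)\in\mathcal P$, and $\mathsf M_{**}$. Let $\Xi(v,y)\in\mathbb R^p$ collect the remaining entries $\mathsf M_{a*}$, where $\lambda_a=\lambda$. Both maps are continuous. The map $\Phi$ is even in $v$, and $\Xi$ is odd in $v$.

By (3), $\Phi=y+O(|y|^2)+o(1)$ uniformly as $L\to\infty$. So there are radii $r_L\to0$ such that $|\Phi-y|<r_L$ whenever $|y|\le r_L$.

The pair $(\Phi,\Xi)$ is a section of a vector bundle over $\mathbb{RP}^p\times\{|y|\le r_L\}$, namely a trivial bundle plus $p$ copies of the tautological line bundle. Its rank equals the dimension of the base. The linear homotopy to the section $(y,v_1,\dots,v_p)$ has no zeros on the boundary. The latter section has exactly one zero, which is nondegenerate. By homotopy invariance of the mod 2 intersection number, $(\Phi,\Xi)$ has a zero $(v_L,y_L)$.

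Let $H_L$ be the corresponding perturbed operator. All its effective matrices vanish. Thus every point of $\Lambda'$ keeps its multiplicity, and $\lambda$ has multiplicity $p+1$. Pass to a sequence $L\to\infty$ along which $v_L\to v$, and write $\phi=\phi_v$. The orthonormal eigenfunctions satisfy
$$\tilde\psi_a\to\psi_a,\qquad \tau_L^{-1}\tilde\psi_*\to\phi,$$
and $\mathcal R(H_L)\to\mathcal R(H)$ strongly.

### Step 3. Decay between the wells

Put $\kappa=\kappa_\lambda$ and $\kappa_0=\min\{\kappa_\mu:\mu\in\Lambda\cup\{\lambda\}\}$. Let $\eta_1=\eta$ be the cutoff of Section 4, and $\eta_2=\tau_L\eta$. If $H_Lu=\mu u$ with $\mu\in\Lambda\cup\{\lambda\}$, then
$$\eta_1\eta_2u=G_{\kappa_\mu}*f_1+G_{\kappa_\mu}*f_2,\qquad f_i=-[\Delta,\eta_i]u,\qquad \|f_i\|\le C\|u\|. \tag{6}$$
In particular,
$$|u(L\xi)|\le Ce^{-\kappa_0L/4}\|u\|\qquad\text{if }|\xi-\mathbf e/2|\le1/4. \tag{7}$$

For $u\in\ker(H_L-\lambda)$ we claim that
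$$u\perp1_{B_\rho}\mathcal E\quad\Longrightarrow\quad\|u\|_{H^1(B_{\rho+1})}\le Ce^{-\kappa L}\|u\|, \tag{8}$$
$$u\perp\tau_L(1_{B_\rho}\phi)\quad\Longrightarrow\quad\|u\|_{H^1(L\mathbf e+B_{\rho+1})}\le Ce^{-\kappa L}\|u\|. \tag{9}$$

The operator $H-\lambda$ has closed range and kernel $\mathcal E$. By unique continuation, $\operatorname{dom}H\cap(1_{B_\rho}\mathcal E)^\perp$ is a closed complement of $\mathcal E$ in $\operatorname{dom}H$. On this complement we therefore have $\|w\|_{H^1}\le C\|(H-\lambda)w\|$. For large $L$ the estimate remains true, with a larger constant, when $H$ is replaced by $H+T^{-1}y_L'$.

Apply it to $w=\eta_2u-\eta_1(G_\kappa*f_2)$, which equals $u$ on $B_\rho$. A direct computation gives
$$(H+T^{-1}y_L'-\lambda)w=[\Delta,\eta_1](G_\kappa*f_2).$$
On $B_{\rho+1}$, the function $G_\kappa*f_2$ and its gradient are $O(e^{-\kappa L}\|u\|)$. This proves (8). Exchanging the two wells, with $A+Z_v$ in place of $H$, proves (9).

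### Step 4. The frame condition

We change the basis of $\ker(H_L-\lambda)$ by $o(1)$.

- Subtract from $\tilde\psi_*$ a small combination of the $\tilde\psi_a$ with $\lambda_a=\lambda$, to obtain $u_*$ satisfying the hypothesis of (8).
- Subtract from each of these $\tilde\psi_a$ a small multiple of $\tilde\psi_*$, to obtain $u_a$ satisfying the hypothesis of (9).

For the other eigenvalues put $u_a=\tilde\psi_a$. We still have $u_a\to\psi_a$ and $\tau_L^{-1}u_*\to\phi$.

Suppose that for arbitrarily large $L$ there is a nontrivial relation
$$\sum_{(a,b)\in\mathcal P}c_{ab}u_au_b+uu_*+c_*u_*^2=0\quad\text{on }\Theta^c, \tag{10}$$
where $u\in\operatorname{span}\{u_a:\lambda_a=\lambda\}$. Write $|c|=\max|c_{ab}|$. Integrating (10) against $\mathcal W$ and using (8) gives
$$|c|\le Ce^{-\kappa L}(\|u\|+|c_*|).$$
Integrating (10) over $L\mathbf e+B_\rho$ and using (9) gives
$$|c_*|\le C(|c|+e^{-\kappa L}\|u\|).$$
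So $|c|+|c_*|\le Ce^{-\kappa L}\|u\|$ for large $L$. In particular $u\ne0$. Normalise $\|u\|=1$, and pass to a subsequence along which $u\to\psi\in\mathcal E\setminus\{0\}$. By (7) and (10),
$$|(uu_*)(L\xi)|\le Ce^{-(\kappa+\kappa_0/2)L}\qquad\text{if }|\xi-\mathbf e/2|\le1/4. \tag{11}$$

By (5) we can fix such a $\xi$, close to $\mathbf e/2$, with
$$\psi^\infty\Big(\frac\xi{|\xi|}\Big)\ne0,\qquad \phi^\infty\Big(\frac{\xi-\mathbf e}{|\xi-\mathbf e|}\Big)\ne0,\qquad \kappa(|\xi|+|\xi-\mathbf e|)<\kappa+\frac{\kappa_0}2.$$
In the representation (6) of $u$, estimate (9) gives $\|f_2\|=O(e^{-\kappa L})$. Also $f_1\rightharpoonup-[\Delta,\eta]\psi$. Since $|\xi|\le3/4$, formula (4) yields
$$u(L\xi)=c_\kappa(L|\xi|)^{-(d-1)/2}e^{-\kappa L|\xi|}\big(\psi^\infty(\xi/|\xi|)+o(1)\big).$$
By (8), the same formula holds for $u_*(L\xi)$, with $\phi$ and $\xi-\mathbf e$ in place of $\psi$ and $\xi$ on the right. Hence, for some $c'>0$,
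$$|(uu_*)(L\xi)|\ge c'L^{1-d}e^{-\kappa L(|\xi|+|\xi-\mathbf e|)}.$$
This contradicts (11). So the enlarged family is a frame on $\Theta^c$ for large $L$. ∎

## 7. Proof of Theorem A

**(a) implies (b).** Separability makes $S$ countable. A function in $\ker H_\Omega$ extends to an element of $H^1(\mathbb R^d)$ with zero gradient, so $0\notin S$. The support of a measure without atoms is closed and has no isolated points. Finally, $[0,\infty)=\sigma(H_\Omega)=\overline S\cup F$.

**(b) implies (a).** Assume $\varepsilon<1$. Put
$$F'=F\setminus(S\cup\{0\}),\qquad D=S\cup F'.$$
Every neighbourhood of a point of $F$ contains uncountably many points of $F$, hence of $F'$. So $D$ is dense in $(0,\infty)$. Choose a countable dense subset $F_0$ of $F'$. Let $(s_n)$ be a sequence in $S\cup F_0$ that takes every value in this set infinitely often.

We use only states in which $\Lambda\subset D$ and each marked $\lambda\in S$ has multiplicity at most $m(\lambda)$. Call a frame vector *permanent* if its eigenvalue is in $S$, and *provisional* if its eigenvalue is in $F'$.

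### Stable conditions

Fix a real, positive, injective operator $\Gamma$ on $L^2(\mathbb R^d)$ with trace $1$. For a state define the measures
$$\mathfrak m(B)=\operatorname{tr}\big(\Gamma1_B(H)\big),\qquad
\mathfrak p=\sum_{\lambda_a\in S}\langle\Gamma\psi_a,\psi_a\rangle\delta_{\lambda_a},\qquad
\mathfrak q=\sum_{\lambda_a\in F'}\langle\Gamma\psi_a,\psi_a\rangle\delta_{\lambda_a}.$$
The measures $\nu=\mathfrak m-\mathfrak p$ and $\mathfrak r=\nu-\mathfrak q$ are nonnegative. A *condition* is a strict inequality of one of the following forms:

- $\sum_{a\in J}\|\psi_a-\chi_a\|<c$, where $J$ is a set of labels of permanent vectors and the $\chi_a$ are fixed;
- $\mathfrak q(I)>c$, with $I$ open;
- $\nu(C)<c$ or $\mathfrak r(C)<c$, with $C$ compact.

Suppose $X_k$ approximates $X$, and each frame vector has the same type as its successor. Then *any condition satisfied by $X$ is satisfied by $X_k$ for large $k$.*

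For the first two forms this is immediate. For the third, strong resolvent convergence gives $\mathfrak m_k\to\mathfrak m$ vaguely. Subtracting only the atoms of the relevant successors gives nonnegative measures that dominate $\nu_k$ and $\mathfrak r_k$, and that converge vaguely to $\nu$ and $\mathfrak r$. The mass of a compact set is upper semicontinuous under vague convergence.

A change of orthonormal basis in a provisional eigenspace affects no condition. So every move can be performed while preserving any finite list of conditions.

### The induction

Start with $\Theta=K=\emptyset$, $V=M=1$, the empty frame, and $R_0=0$. Every move is made so as to preserve all conditions recorded earlier. Stage $n\ge1$ consists of the following steps.

1. By (M1), arrange that $M>n+s_n$. By (M2), reserve a void of side greater than $n$.

2. By (M3), make $\Theta=[-R_n,R_n]^d$ with $R_n\ge R_{n-1}+1$. Use a mesh $h\le1/n$, and make the new radii satisfy $\sum r_j^{d-2+1/n}<\varepsilon2^{-n}$.

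3. Apply (M4) with $E=n+s_n$ and the set $D$. Now $\mathfrak r([-1,n])=0$. Record the condition $\mathfrak r([-1,n])<2^{-n}$.

4. The number $s_n$ is now marked or outside the spectrum. Apply (M6) at $s_n$, unless $s_n\in S$ and its multiplicity is already $m(s_n)$. If $s_n\in F_0$, then $\mathfrak q(\{s_n\})>0$, because $\Gamma$ is injective. In that case record, with some $c_n>0$,
$$\mathfrak q\big((s_n-1/n,\,s_n+1/n)\big)>c_n. \tag{12}$$

5. By repeated use of (M6), raise the multiplicity of each provisional eigenvalue above $n$. In each provisional eigenspace choose an orthonormal basis on which $\langle\Gamma\psi,\psi\rangle$ is constant, and hence less than $1/n$. (Choose a unit vector at which the form equals its mean eigenvalue, and continue in the orthogonal complement.) By (M5), give all provisional vectors distinct eigenvalues $x_1,\dots,x_l\in F'$, keeping the permanent eigenvalues fixed. We can do this with $\mathfrak q(\{x_i\})<1/n$ for all $i$.

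6. Choose $0<\delta<2^{-n}/(l+1)$ such that the $x_i$ are more than $2\delta$ apart. Put $O_n=\bigcup_i[x_i-\delta,x_i+\delta]$, which is empty if $l=0$. By steps 3 and 5 the following conditions hold, and we record them:
$$\nu\big([-1,n]\setminus\operatorname{int}O_n\big)<2^{-n},\qquad \nu\big([x_i-2\delta,x_i+2\delta]\cap[-1,n]\big)<2/n. \tag{13}$$

7. Call the resulting state $X_n$, and let $\psi_a^n$, $a\in J_n$, be its permanent vectors. Record
$$\sum_{a\in J_n}\|\psi_a-\psi_a^n\|<2^{-n}. \tag{14}$$

### The limiting domain

Put $\Omega=\mathbb R^d\setminus\bigcup_nK_n$. New balls always lie outside the current $\Theta$. So the balls are disjoint and locally finite, and $\Omega$ is connected. The voids remain empty, so $\Omega$ is quasi-conical. All radii are less than $1$, and step 2 gives (2). By Lemma 1, $\mathcal R(H_n)\to\mathcal R(H_\Omega)$ strongly.

### The eigenfunctions

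By (14), each permanent vector $\psi_a^n$ converges as $n\to\infty$ to some $\psi_a$, and
$$\sum_{a\in J_n}\|\psi_a-\psi_a^n\|\le2^{-n}.$$
The limits are orthonormal. Passing to the limit in $\mathcal R(H_n)\psi_a^n=(1+\lambda_a)^{-1}\psi_a^n$ gives $H_\Omega\psi_a=\lambda_a\psi_a$. Each $s\in S$ is visited infinitely often in step 4, so exactly $m(s)$ of the $\psi_a$ have eigenvalue $s$.

### The rest of the spectrum

Let $P$ be the projection onto the closed span of the $\psi_a$, and put
$$\nu_\infty(B)=\operatorname{tr}\big(\Gamma1_B(H_\Omega)(1-P)\big).$$
Since $\Gamma$ is injective, $\nu_\infty(B)=0$ if and only if $1_B(H_\Omega)(1-P)=0$. To prove (1), it remains to show that $\nu_\infty$ has no atoms, is singular, and has support $F$.

We have $\mathfrak p_n\to\sum_a\langle\Gamma\psi_a,\psi_a\rangle\delta_{\lambda_a}$ in total variation. Indeed, the terms with $a\in J_n$ contribute an error of at most $2^{1-n}$, and the remaining terms form the tail of a convergent series. Hence $\nu_n\to\nu_\infty$ vaguely.

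The conditions (13) hold at all later stages. The mass of an open set is lower semicontinuous under vague convergence, so for every $n$
$$\nu_\infty\big((-1,n)\setminus O_n\big)\le2^{-n},\qquad \nu_\infty(\{x\})\le2/n\quad(0\le x<n).$$
The second bound excludes atoms. By the first bound and the Borel–Cantelli lemma, $\nu_\infty$ is carried by $\liminf_nO_n$. This set has Lebesgue measure zero, since $|O_n|\le2^{1-n}$. It is contained in $F$, since $O_n$ lies within $2^{-n}$ of the closed set $F$. If $F=\emptyset$, every $O_n$ is empty and $\nu_\infty=0$.

Finally, (12) and $\nu\ge\mathfrak q$ give
$$\nu_\infty([s_n-1/n,\,s_n+1/n])\ge c_n>0\qquad\text{whenever }s_n\in F_0.$$
Each point of $F_0$ occurs infinitely often, so $\operatorname{supp}\nu_\infty\supset\overline{F_0}=F$. This proves (1).

### The quasi-bounded variant

Omit (M2) from step 1. The spectral argument is unchanged. Fix $r>0$. Every sufficiently distant ball of radius $r$ contains an axis-parallel cube, of side $c(r)>0$, lying in a single shell $(-R_n,R_n)^d\setminus[-R_{n-1},R_{n-1}]^d$ with $n$ large. That cube contains a cell of the grid used at stage $n$, and hence a removed ball. So the balls of radius $r$ contained in $\Omega$ stay in a bounded set, and $\Omega$ is quasi-bounded. ∎

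## 8. Sharpness of the exponent

The following is an instance of the known stability of absolutely continuous spectrum under obstacles of finite capacity [St, DSSC]. We include a proof for completeness.

**Proposition C.** *Let $d\ge3$, and let $\Omega$ be the complement of a locally finite family of closed balls $\overline{B(x_j,r_j)}$ with $\sum r_j^{d-2}<\infty$. Then $\sigma_{\rm ac}(H_\Omega)=[0,\infty)$.*

*Proof.* Put $E_0=e^{\Delta}$ and $E_1=e^{-H_\Omega}$. The kernel $k$ of $E_0-E_1$ is nonnegative and bounded. Let $\tau_j$ be the hitting time of the $j$-th ball for the Brownian motion generated by $\Delta$. Then
$$\int k(x,y)\,dy\le\sum_j\mathbb P_x(\tau_j\le1)\le e\sum_j\mathbb E_xe^{-\tau_j}\le e\sum_j\frac{G_1(x-x_j)}{\gamma_1(r_j)}.$$
Hence $\iint k\le C\sum r_j^{d-2}<\infty$. In particular, $E_0-E_1$ is Hilbert–Schmidt.

The operator $E_1(E_0-E_1)E_0$ is an integral, against $k$, of rank-one operators of uniformly bounded norm. So it is trace class. It equals $JE_0-E_1J$ with $J=E_1E_0$. By Pearson's theorem [RS, Theorem XI.7], this trace-class property and the absolute continuity of $E_0$ imply that the strong limit
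$$W=\lim_{t\to\infty}e^{itE_1}Je^{-itE_0}$$
exists.

Since $J-E_0^2$ is compact, $\|Wf\|=\|E_0^2f\|$. So $W$ is injective and intertwines $E_0$ with $E_1$. By polar decomposition, $E_0$ is unitarily equivalent to a part of $E_1$. The proposition follows. ∎
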